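\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
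\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Jacobi inversion for matrix divisors]
{Jacobi inversion for matrix divisors and Tyurin parameters for simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analog of the Jacobi inversion theorem is proved for an arbitrary simple complex group $G$. On every compact Riemann surface of sufficiently large genus $g$, the Tyurin data given by gradings of the Lie algebra produce the general $G$-bundle if and only if they depend on at least $g\dim G$ parameters. Two classical series of gradings have to be excluded. In every genus, $(g+1)\dim G$ parameters suffice. This gives Darboux coordinates and Lax pairs in Tyurin parameters for the Hitchin systems of all simple groups. The degree of such a parametrization is divisible by every torsion prime of $G$, and by its $g$-th power if the surface is very general.
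\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Tyurin parameters originate in Weil's theory of matrix divisors \cite{Weil}. By a theorem of A.N.~Tyurin \cite{Tyu}, a general vector bundle of rank $m$ and degree $mg$ on a Riemann surface of genus $g$ is encoded by $mg$ points of the surface and a point of $\PP^{m-1}$ at each of them, up to a common projective transformation. For $m=1$ this is the Jacobi inversion theorem. I.M.~Krichever \cite{Kr} used these parameters to write Hitchin systems in Lax form, and his Lax operators led to the Lax operator algebras of \cite{KS}. Following an observation of E.B.~Vinberg, O.K.~Sheinman \cite{Sh1} constructed such an algebra from any $\Z$-grading of a semi-simple Lie algebra, and recovered the Tyurin parameters from the grading.

That construction provides the local data for every group. In order to reach the Hitchin system one also needs the global statement, namely that these data parametrize bundles. By the uniformization theorem \cite{KNR,DS}, every bundle with a semi-simple structure group comes from some matrix divisor, but the theorem gives no control of the gradings or of the number of points. Sheinman \cite{Sh3} computed the number of parameters for arbitrary gradings, and found that it matches the number of moduli for certain gradings of classical groups. M.L.~Wong \cite{Wong} proved that parametrizations of this kind exist for $PGL(4)$, $PSp(2l)$ and $PSO(2l)$ in even genus. We know of no such result for an exceptional group, and of no criterion for general gradings. A count of parameters does not settle the question, as the examples in Section~\ref{S:ex} show.

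We prove that for every simple group the count does give the right answer on all Riemann surfaces of large genus. The only exclusions are, curiously, the orthogonal and symplectic Tyurin parameters of \cite{KS}. For these the count gives the wrong answer on hyperelliptic surfaces of odd genus. The lower bound on the genus must depend on the group. The bound given by our proof is large, and we do not determine the best one. In arbitrary genus we prove that the count is correct up to an error of $\dim G$ parameters.

The proof reduces the question to the splitting type of one vector bundle on $\PP^1$, the sheaf of $M$-operators. An argument in the style of Grauert and M\"ulich \cite{GM} shows that the degrees of its summands differ by at most two. The main step is to replace two by one. For this we apply the same argument again, to a subbundle of the endomorphism bundle, and estimate degrees by means of the root system. The result resembles the asymptotic interpolation theorem of Alexander and Hirschowitz \cite{AH}, although the method is different.

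The main result is Theorem~\ref{T:inv}, stated in Section~\ref{S:div} and proved in Section~\ref{S:split}. In Section~\ref{S:lax} we deduce the Lax representation of Hitchin systems. In Section~\ref{S:deg} we show that the uniqueness part of the theorems of Jacobi and Tyurin fails for every group with a torsion prime. Section~\ref{S:ex} contains examples.

\section{Matrix divisors and the inversion theorem}\label{S:div}

Let $G$ be a connected complex algebraic group with a simple Lie algebra $\g$ of dimension $N$ and rank $r$. Let $\h$ be a Cartan subalgebra and $\langle\cdot,\cdot\rangle$ the Killing form. We denote by $R_{\rm long}$ the set of long roots, which is the set of all roots in the simply laced case. Let $h\in\h$ be a nonzero element such that $z^h$ is a one-parameter subgroup of $G$. It gives the grading $\g=\bigoplus\g_p$ by the eigenvalues of $\ad h$.

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$ and a marked point $P$. Let $z$ be a local coordinate at a point $\ga\ne P$. A \emph{matrix divisor} at $\ga$ with the grading element $h$ is a coset
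\[
  \Psi\, G[[z]]\subset G((z)),\qquad \Psi=k(z)z^h,\quad k\in G[[z]].
\]
These cosets form a smooth irreducible variety of dimension
\[
  d(h)=\sum_{p>0}p\dim\g_p .
\]
Put $\cL_\ga=\Ad\Psi\,(\g[[z]])$. For $k=1$ this is the space of series $\sum L_pz^p$ with $L_p\in\bigoplus_{q\le p}\g_q$, which is the local condition defining Lax operator algebras in \cite{Sh1}.

A \emph{type} is a list of pairs $(h_i,\eps_i)$, $i=1,\dots,n$, with $\eps_i\in\{0,1\}$. Tyurin data of this type consist of distinct points $\ga_i\ne P$ and of a matrix divisor $\Psi_i$ at each $\ga_i$ with the grading element $h_i$. If $\eps_i=1$, the point $\ga_i$ is \emph{free} and counts as a parameter. If $\eps_i=0$, it is \emph{fixed}. The fixed points are always assumed to be in general position. The Tyurin data form a smooth irreducible variety $\cT$ of dimension
\[
  d=\sum_{i=1}^n\bigl(d(h_i)+\eps_i\bigr).
\]

Using the $\Psi_i$ as gluing functions, we obtain a $G$-bundle $E$ which is trivialized outside the $\ga_i$, and in particular at $P$. The sheaf $\ad E$ consists of the $\g$-valued functions which are holomorphic outside the $\ga_i$ and have expansions in $\cL_{\ga_i}$. Its sections with poles at a given finite set form the Lax operator algebra.

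Consider the stack of $G$-bundles with a trivialization at $P$, and let $\cB$ be its component containing $E$. The component is determined by the class of $\sum h_i$ in $\pi_1(G)$. It is smooth and irreducible, with tangent spaces $H^1(\ad E(-P))$. A semistable bundle has no nontrivial automorphism equal to the identity at $P$, so a dense open part of $\cB$ is a variety of dimension $gN$. We call
\[
  \tau\colon\cT\to\cB
\]
the \emph{Tyurin map}. It commutes with $G$, which acts on the $\Psi_i$ by left multiplication and on $\cB$ by changing the trivialization. Hence $\tau$ is dominant exactly when the general $G$-bundle of the given topological type comes from $\cT$.

\begin{definition}\label{D:quad}
A pair $(h,\eps)$ is \emph{quadratic} if $\eps=1$ and
\begin{equation}\label{E:quad}
  \sum_{\alpha\in R_{\rm long}}\max(\alpha(h),0)=\frac{|R_{\rm long}|}{r}.
\end{equation}
\end{definition}

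Up to isomorphism, the only quadratic pairs are given by $h=(1,0,\dots,0)$ in the orthogonal and symplectic algebras. We check this, and explain the name, in Section~\ref{SS:BCD}.

\begin{theorem}\label{T:inv}
\begin{itemize}
\item[]
\item[$1^\circ$] For every $\Sigma$ and every type, the differential of $\tau$ at a general point is surjective if $d\ge(g+1)N$, and injective if $d\le(g-1)N$.
\item[$2^\circ$] There is a number $g_0$, depending only on $G$, with the following property. For every $\Sigma$ of genus $g\ge g_0$ and every type without quadratic pairs, the differential of $\tau$ at a general point is surjective if $d\ge gN$, and injective if $d\le gN$. In particular, $\tau$ is dominant if and only if $d\ge gN$, and it is generically \'etale if $d=gN$.
\item[$3^\circ$] The conclusion of $2^\circ$ holds for every $\Sigma$ and every type containing at least $N^4$ pairs which are not quadratic.
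\end{itemize}
\end{theorem}

We first compute the differential. The description of the tangent space by $M$-operators goes back to \cite{Kr,Sh3}. A variation of $\Psi$ is given by the class of $\delta\Psi\,\Psi^{-1}$ in $\g((z))/\cL_\ga$. Variations of $k$ contribute $\g[[z]]$. A variation of $\ga$ contributes a multiple of $\Ad k\,(h/z)$ modulo $\g[[z]]$. So the tangent space to $\cT$ is $\bigoplus_i\cM_{\ga_i}/\cL_{\ga_i}$, where
\[
  \cM_\ga=\cL_\ga+\g[[z]]+\eps\,\C\Ad k\,(h/z).
\]
Let $\pi_h$ be the orthogonal projection of $\g$ onto $\C h$. Then
\begin{equation}\label{E:mu}
  \cM_\ga=\Ad k\,\bigl(z^{-\mu}\g[[z]]\bigr),\qquad
  \mu=\mu(h,\eps)=\max(-\ad h,0)+\eps\pi_h ,
\end{equation}
where $\max(-\ad h,0)$ acts on $\g_p$ as the scalar $\max(-p,0)$.

Let $\cM$ be the sheaf of $\g$-valued functions which are holomorphic outside the $\ga_i$ and have expansions in $\cM_{\ga_i}$. It is a vector bundle of rank $N$ and degree $d$ containing both $\ad E$ and $\g\otimes\cO$. The definition also makes sense for data on $\PP^1$.

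\begin{lemma}\label{L:red}
Suppose that $\cM\cong\bigoplus_{j=1}^N\cO(a_j)$ for some data of the given type on $\PP^1$. Then, for every $\Sigma$ of genus $g$, the differential of $\tau$ at a general point is surjective if all $a_j\ge g$, and injective if all $a_j\le g$.
\end{lemma}

\begin{proof}
The differential is the connecting map in the exact sequence
\begin{equation}\label{E:seq}
  H^0(\cM(-P))\to\bigoplus_i\cM_{\ga_i}/\cL_{\ga_i}
  \to H^1(\ad E(-P))\to H^1(\cM(-P))\to0 .
\end{equation}
Now use the inclusion $\g\otimes\cO\subset\cM$ and the equality $H^0(K(P))=H^0(K)$. They show that $H^0(\cM(-P))$ and $H^1(\cM(-P))$ are the kernel and the cokernel of the map
\begin{equation}\label{E:rho}
\begin{gathered}
  \rho\colon\bigoplus_i\cM_{\ga_i}/\g[[z]]\to\bigl(\g\otimes H^0(K)\bigr)^*,\\
  \rho(M)(\varphi)=\sum_i\res_{\ga_i}\langle M_i,\varphi\rangle .
\end{gathered}
\end{equation}

Let $x$ be an affine coordinate on $\PP^1$, and let the data on $\PP^1$ be located at $c_1,\dots,c_n\in\C$. Define $\rho_0$ by the same formula, with $H^0(K)$ replaced by the span of $x^jdx$, $0\le j<g$. Its kernel and cokernel are $H^0$ and $H^1$ of $\bigoplus\cO(a_j-g-1)$. Thus $\rho_0$ is surjective if all $a_j\ge g$, and injective if all $a_j\le g$.

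Choose a local coordinate $\zeta$ at a point of $\Sigma\setminus P$ which is not a Weierstrass point. Then $H^0(K)$ has a basis $\omega_j=(\zeta^j+\dots)d\zeta$, $0\le j<g$. For small $t\ne0$, transfer the data from $\PP^1$ to $\Sigma$ by $\zeta=tx$. Since $t^{-j-1}\omega_j=(x^j+O(t))dx$, the matrix of $\rho$ in suitable bases tends to that of $\rho_0$ as $t\to0$. Hence the rank of $\rho$ is at least that of $\rho_0$ for small $t$. This is a Zariski open condition on the irreducible variety of all $(\ga_i,\Psi_i)$. So it holds at a general point of $\cT$ when the fixed points are in general position.
\end{proof}

\section{The splitting type of the sheaf of $M$-operators}\label{S:split}

In this section the curve is $\PP^1$, the points $c_1,\dots,c_n\in\C$ are distinct, and $z=x-c_i$ near $c_i$. All twists of bundles are taken at infinity.

Let $V$ be a finite-dimensional $G$-module, and let $\Lambda_i\subset V((z))$ be lattices. Given $k_1,\dots,k_n\in G[[z]]$, let $\cV$ be the bundle obtained from $V\otimes\cO$ by replacing $V[[z]]$ with $k_i\Lambda_i$ at $c_i$. It depends only on finite jets of the $k_i$. These range over a smooth irreducible variety, and the splitting type of $\cV$ is constant on a dense open subset. Let $F^j\subset V\otimes\C(x)$ be the generic fibre of the sum of all summands of $\cV$ of degree at least $j$. Thus $F^j\subset F^{j-1}$.

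\begin{lemma}\label{L:GM}
For general $k_i$ we have $\g F^j\subset F^{j-1}$ for all $j$.
\end{lemma}

\begin{proof}
The space $F^j$ is spanned by the sections $s\in H^0(\cV(-j))$. The annihilator of $F^{j-1}$ is spanned by the sections $t\in H^0(\cV^*(j-2))$. So we must show that $t(Xs)=0$ for $X\in\g$.

Deform $k_i$ to first order in the direction $\eta_ik_i$, where $\eta_i\in\g[[z]]$. Since $h^0(\cV(-j))$ is locally constant, $s$ extends to this deformation. This means that there is a rational $V$-valued function $s_1$, holomorphic on $\C\setminus\{c_1,\dots,c_n\}$ and of order $O(x^{-j})$ at infinity, such that $s_1-\eta_is\in k_i\Lambda_i$ for all $i$. The form $t(s_1)dx$ is holomorphic at infinity. The residue theorem gives
\[
  \sum_i\res_{c_i}t(\eta_is)\,dx=0 .
\]
Take $\eta_i=z^lX$, $l\ge0$, at one point, and zero at the others. We see that the function $t(Xs)$ has no poles in $\C$. It vanishes at infinity, so it is zero.
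\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}, $1^\circ$]
Take $\cV=\cM$, and let $a$ be the largest degree of a summand. Choose $0\ne s\in F^a$. By Lemma~\ref{L:GM}, $F^{a-2}$ contains $[\g,[\g,s]]$. If $y$ is orthogonal to this space, then $\ad y\,\ad s=0$.

Over an algebraic closure of $\C(x)$, the nonzero solutions $(y,s)$ of this equation give a closed $G$-stable subset of $\PP(\g)\times\PP(\g)$. If it were nonempty, it would contain a point fixed by a Borel subgroup. The only such point is $(e_\theta,e_\theta)$, where $\theta$ is the highest root, and $(\ad e_\theta)^2\ne0$. Hence $y=0$, and $F^{a-2}$ is the whole space.

Thus the degrees $a_j$ differ by at most two. Their sum is $d$. If some $a_j<g$, then all $a_j\le g+1$, and $d<(g+1)N$. If some $a_j>g$, then all $a_j\ge g-1$, and $d>(g-1)N$. It remains to apply Lemma~\ref{L:red}.
\end{proof}

For the sharp statement we need two lemmas on the operator $\mu$ from \eqref{E:mu}. Note that $\mu(h,\eps)$ and Definition~\ref{D:quad} make sense for every nonzero $h$ in the real span $\h_{\mathbb R}$ of the coroots.

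\begin{lemma}\label{L:gen}
If $(h,\eps)$ is not quadratic, then the Lie subalgebra $\fa\subset\End\g$ generated by $\ad\g$ and $\mu$ contains $\sln(\g)$.
\end{lemma}

\begin{proof}
The algebra $\fa$ is stable under $G$, so it contains the average $\bar\mu$ of $\mu$ over the Weyl group. On $\h$ this operator is the scalar $\eps/r$. On a root space it is a scalar depending only on the length of the root. For long roots this scalar is
\[
  b=\frac1{|R_{\rm long}|}\sum_{\alpha\in R_{\rm long}}\max(\alpha(h),0)>0 .
\]
By assumption $b\ne\eps/r$.

Let $\alpha$ be a long root with the coroot $h_\alpha$. We decompose $\ad e_\alpha$ into eigenvectors of $\ad\bar\mu$. The component $\h\to\g_\alpha$ has the eigenvalue $b-\eps/r$, and the component $\g_{-\alpha}\to\h$ has the opposite one. The components $\g_\beta\to\g_{\beta+\alpha}$ have the eigenvalue zero, because $\alpha$ is long and so $\beta+\alpha$ is the reflection of $\beta$. Therefore the first component belongs to $\fa$.

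Write $u\otimes v$ for the operator $y\mapsto\langle v,y\rangle u$. We have shown that $e_\alpha\otimes h_\alpha\in\fa$. Taking the commutator with $\ad e_\alpha$, we obtain $e_\alpha\otimes e_\alpha\in\fa$. Hence $u\otimes u\in\fa$ for every $u$ in the orbit of $e_\alpha$. Next,
\[
  [u\otimes u,v\otimes v]=\langle u,v\rangle(u\otimes v-v\otimes u).
\]
The orbit is irreducible and spans $\g$, so these commutators span $\so(\g)$. The traceless symmetric operators form an irreducible $\so(\g)$-module, and $\fa$ contains a nonzero one. This proves the lemma.
\end{proof}

Consider the $G$-module
\[
  W=\{A\in\End\g\ |\ \tr A=0,\ \ \tr(A\ad X)=0\ \text{for all }X\in\g\}.
\]
It is a proper subspace of $\sln(\g)$. Let $U\subset W$ be a nonzero submodule of dimension $\nu$, and let $v_U\in\Lambda^\nu\End\g$ be its Pl\"ucker vector. The operator $\mu$ acts on $\End\g$ by the commutator, and hence acts on $\Lambda^\nu\End\g$. Let $-w_U$ be the least eigenvalue of $\mu$ occurring in the decomposition of $v_U$ into eigenvectors. Put
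\[
  w(h,\eps)=\min_U w_U .
\]

\begin{lemma}\label{L:w}
We always have $w(h,\eps)\ge0$. There is a constant $c>0$, depending only on $G$, such that
\[
  w(h,\eps)\ge1\quad\text{and}\quad w(h,\eps)\ge c\,(d(h)+\eps)
\]
whenever $h$ is a grading element and $(h,\eps)$ is not quadratic.
\end{lemma}

\begin{proof}
Let $0\ne h\in\h_{\mathbb R}$. Take the compact form of $G$ adapted to $\h$, and the corresponding invariant Hermitian form. The operator $\mu$ is Hermitian. By Schur's lemma its average over the compact form is a scalar operator on $\g$, which acts on $\End\g$ by zero. Since $v_U$ is $G$-invariant, it follows that $(\mu v_U,v_U)=0$. Thus either $w_U>0$, or $\mu v_U=0$.

In the second case $U$ is stable under $\mu$, hence under $\fa$. If the pair is not quadratic, Lemma~\ref{L:gen} then gives $U=\sln(\g)$, which is impossible. For a grading element all eigenvalues are integers, and so $w(h,\eps)\ge1$.

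Fix a basis of $\g$ consisting of root vectors and elements of $\h$. All the operators $\mu(h,0)$ are diagonal in it, with entries which are continuous and positively homogeneous functions of $h$. There are only finitely many possibilities for the set of nonzero coordinates of $v_U$. Hence $w(h,0)$ is continuous and positively homogeneous on $\h_{\mathbb R}$. It is positive for $h\ne0$, so $w(h,0)\ge c_0d(h)$ for some $c_0>0$.

Finally, $\pi_h$ commutes with $\mu(h,0)$, and its eigenvalues on $\Lambda^\nu\End\g$ are at most $N$ in absolute value. So $w(h,1)\ge c_0d(h)-N$. Together with $w(h,1)\ge1$, this gives the last assertion.
\end{proof}

\begin{lemma}\label{L:bal}
If $\sum_iw(h_i,\eps_i)\ge N^4$, then for general $k_i$ the degrees of the summands of $\cM$ differ by at most one.
\end{lemma}

\begin{proof}
Let $\cW\subset\End\cM$ be the subbundle with the generic fibre $W\otimes\C(x)$. It is a bundle of the kind considered in Lemma~\ref{L:GM}, with $V=W$ and
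\[
  \Lambda_i=W((z))\cap z^{-\mu_i}\,(\End\g)[[z]]\,z^{\mu_i},\qquad \mu_i=\mu(h_i,\eps_i).
\]
Choose the $k_i$ general for both $\cM$ and $\cW$.

Let $a$ be the largest degree of a summand of $\cM$, and suppose that some summand has degree at most $a-2$. Then there are nonzero sections $s\in H^0(\cM(-a))$ and $t\in H^0(\cM^*(a-2))$. The endomorphism $A\colon y\mapsto t(y)s$ is a nonzero section of $(\End\cM)(-2)$. Its trace is a section of $\cO(-2)$, so it vanishes. By Lemma~\ref{L:GM}, $\tr(A\ad X)=t([X,s])=0$ for all $X\in\g$. Thus $A$ is a section of $\cW(-2)$.

Now let $F^j$ be the filtration associated with $\cW$. We have just seen that $F^2\ne0$. Let $j\le2$ be the largest integer with $F^{j-1}=F^j$, and put $\nu=\dim F^j<N^2$. The inclusions $F^2\subset F^1\subset\dots\subset F^j$ are strict, so $\nu\ge3-j$. Let $\cU\subset\End\cM$ be the subbundle with the generic fibre $F^j$. Its summands have degrees at least $j>-N^2$, whence
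\begin{equation}\label{E:lower}
  \deg\cU>-N^4 .
\end{equation}

By Lemma~\ref{L:GM}, the space $F^j$ is stable under $\g$. Choose its Pl\"ucker vector $v(x)\in\Lambda^\nu W\otimes\C[x]$ so that it has no zeros in $\C$. Since $\g$ acts trivially on a determinant, $v(x)$ takes values in the $G$-invariant vectors. In particular, each $v(c_i)$ is the Pl\"ucker vector of a nonzero submodule of $W$.

The degree of $\cU$ is the sum of the orders of $v$, regarded as a rational section of $\Lambda^\nu\End\cM$. The order at infinity is nonpositive. At the finite points other than the $c_i$ it is zero. By \eqref{E:mu}, the order at $c_i$ is the order of the Laurent series
\[
  z^{\mu_i}k_i^{-1}v=z^{\mu_i}v .
\]
This is at most the least eigenvalue of $\mu_i$ occurring in $v(c_i)$. Therefore
\[
  \deg\cU\le-\sum_iw(h_i,\eps_i)\le-N^4,
\]
which contradicts \eqref{E:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}, $2^\circ$ and $3^\circ$]
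Suppose that the $a_j$ differ by at most one. Then $d\ge gN$ implies that all $a_j\ge g$, and $d\le gN$ implies that all $a_j\le g$. By Lemmas~\ref{L:red} and~\ref{L:bal}, the conclusion of $2^\circ$ therefore holds whenever $\sum w(h_i,\eps_i)\ge N^4$. In view of Lemma~\ref{L:w}, this proves $3^\circ$.

For $2^\circ$, choose $g_0$ with $c(g_0-1)N\ge N^4$. If $d\ge(g-1)N$, then $\sum w(h_i,\eps_i)\ge cd\ge N^4$. If $d<(g-1)N$, the assertion follows from $1^\circ$.
\end{proof}

\section{Lax representation of Hitchin systems}\label{S:lax}

By a \emph{Tyurin chart} we mean a smooth locally closed subvariety $S\subset\cT$ of dimension $gN$ on which $\tau$ is \'etale. Given $\Psi\in S$, a \emph{Lax differential} is an element $L\in H^0(\ad E\otimes K(P))$. In other words, it is a $\g$-valued differential which has expansions in $\cL_{\ga_i}dz$ at the $\ga_i$, at most a simple pole at $P$, and no other poles.

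\begin{theorem}\label{T:lax}
\begin{itemize}
\item[]
\item[$1^\circ$] Tyurin charts exist for every $G$, every $\Sigma$ and every topological type. If $g$ is large enough, a chart can be chosen open in $\cT$, with all the points $\ga_i$ free.
\item[$2^\circ$] Let $q_a$ be local coordinates on a Tyurin chart. A Lax differential is uniquely determined by the momenta
\[
  p_a=\sum_i\res_{\ga_i}\Bigl\langle L,\frac{\partial\Psi_i}{\partial q_a}\Psi_i^{-1}\Bigr\rangle,
\]
which take arbitrary values. The $p_a,q_a$ are Darboux coordinates for $T^*\cB$. The Hamiltonian reduction at $\res_PL=0$ gives the phase space of the Hitchin system.
\item[$3^\circ$] Let $\chi$ be an invariant polynomial on $\g$. Let $z$ be a local coordinate at a point $Q$ different from $P$ and the $\ga_i$, and write $L=\ell(z)dz$. The Hamiltonians $H=\chi(\ell(0))$ are in involution. The flow of $H$ is
\[
  \dot L=[M,L],\qquad \dot\Psi_i=M\Psi_i,
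\]
where $M$ is a section of $\cM(Q-P)$ with the principal part $\nabla\chi(\ell(0))/z$ at $Q$.
\end{itemize}
\end{theorem}

After the reduction, these $H$ are the Hitchin Hamiltonians, which form a completely integrable system \cite{Hit,Fal}. The new assertion is $1^\circ$. Given $1^\circ$, the other two follow by the arguments of \cite{Kr,Sh2}, which we reproduce briefly.

\begin{proof}[Proof of Theorem~\ref{T:lax}, $1^\circ$]
Choose a type with the required class of $\sum h_i$ and with $d\ge(g+1)N$. By Theorem~\ref{T:inv}, $\tau$ is smooth at a general point. Fixing suitable $d-gN$ coordinates on $\cT$ gives a chart.

For the second assertion, let $\theta^\vee$ be the coroot of the highest root and $a=d(\theta^\vee)$. Free points with the grading elements $2\theta^\vee$ and $3\theta^\vee$ are not quadratic and do not affect the topological type. They carry $2a+1$ and $3a+1$ parameters, and these two numbers are coprime. Take one more free point, also not quadratic, which gives the required topological type. For large $g$, the numbers of points of the first two kinds can be chosen so that $d=gN$. Now apply Theorem~\ref{T:inv}, $2^\circ$.
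\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lax}, $2^\circ$ and $3^\circ$]
By Serre duality, Lax differentials are the cotangent vectors to $\cB$, and $L\mapsto\sum p_adq_a$ is the transpose of $d\tau$. This proves the assertions about the $p_a$. An element $X\in\g$ acts by $\delta\Psi_i\Psi_i^{-1}=X$. So its Hamiltonian is $-\langle\res_PL,X\rangle$, which completes the proof of $2^\circ$.

The principal part in $3^\circ$ defines a class in $H^1(\ad E(-P))$. On a chart this group is identified with the tangent space to $S$, and $H^0(\ad E(-P))=0$. Hence there is a unique $M$ with this principal part whose class in $\bigoplus\cM_{\ga_i}/\cL_{\ga_i}$ is tangent to $S$. The commutator $[M,L]$ is holomorphic at $Q$, because $\nabla\chi(\ell(0))$ commutes with $\ell(0)$. So the equations in $3^\circ$ define a vector field $\xi$ on the phase space.

For two variations put $A_j=\delta_j\Psi\,\Psi^{-1}$. The symplectic form is
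\[
  \Omega(\delta_1,\delta_2)=\sum_i\res_{\ga_i}
  \bigl(\langle\delta_1L,A_2\rangle-\langle\delta_2L,A_1\rangle+\langle L,[A_1,A_2]\rangle\bigr).
\]
For $\delta_1=\xi$ the first and third terms cancel. Since $M(P)=0$, we obtain
\[
  \Omega(\xi,\delta)=-\sum_i\res_{\ga_i}\langle\delta L,M\rangle=\res_Q\langle\delta L,M\rangle=\delta H .
\]
Thus $\xi$ is the Hamiltonian field of $H$. It preserves every invariant of $L$, so the Hamiltonians are in involution.
\end{proof}

\section{The degree of a parametrization}\label{S:deg}

In the theorems of Jacobi and Tyurin, the divisor of a general bundle is unique. We now ask whether uniqueness can be achieved for $G$ by any choice of matrix divisors.

Let $S$ be an irreducible variety with a $G$-bundle on $\Sigma\times S$ which is trivialized on a Zariski neighborhood of $P\times S$. Suppose that the resulting map $S\to\cB$ is dominant and generically finite of degree $D$. Then we call $S$ a \emph{parametrization of degree $D$}. Every irreducible Tyurin chart is an example.

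A prime $p$ is a \emph{torsion prime} of $G$ if $G$ has an elementary abelian $p$-subgroup which lies in no torus. By \cite{St}, the torsion primes are the divisors of $|\pi_1(G)|$ together with the following:
\begin{itemize}
\item $2$ for $B_l$ ($l\ge3$), $D_l$ ($l\ge4$) and $G_2$;
\item $2,3$ for $F_4$, $E_6$ and $E_7$;
\item $2,3,5$ for $E_8$.
\end{itemize}

\begin{theorem}\label{T:deg}
\begin{itemize}
\item[]
\item[$1^\circ$] The degree of any parametrization is divisible by every torsion prime $p$ of $G$.
\item[$2^\circ$] If $(\Sigma,P)$ is very general, the degree is divisible by $p^g$.
\item[$3^\circ$] A parametrization of degree one exists if and only if $G$ is $SL(m)$ or $Sp(2l)$.
\end{itemize}
\end{theorem}

The proof adapts the fixed point method of Reichstein and Youssin \cite{RY}. Let $Y$ be the flag variety of $G$. We say that a bundle on a curve over a field $F$ is \emph{split} if its associated $Y$-bundle has a rational section defined over $F$.

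\begin{lemma}\label{L:spec}
Suppose that a parametrization of degree $D$ exists. Let $E$ be a point of $\cB$ over a field $F\supset\C$. Then $D=\sum e_j[F_j:F]$, where the $e_j$ are positive integers and the $F_j$ are finite extensions of $F$ over which $E$ is split.
\end{lemma}

\begin{proof}
Over a dense open part $\cB^\circ\subset\cB$, the map $S\to\cB$ is finite and \'etale of degree $D$. Since $\cB$ is smooth and irreducible, $E$ extends to an $F[[u]]$-point whose generic point lies in $\cB^\circ$. The fibre of $S$ over this generic point gives finite extensions of $F((u))$ of total degree $D$. Let $e_j$ be their ramification indices and $F_j$ their residue fields. Over each extension the bundle is split. As $Y$ is projective, the rational section extends to the generic point of the special fibre $\Sigma_{F_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:deg}, $1^\circ$]
Choose a minimal elementary abelian $p$-subgroup lying in no torus, and write it as $A\times\langle\sigma\rangle$. Then $A\cong(\Z/p)^l$ lies in a torus. Put $F=\C((t_1))\cdots((t_l))$. Consider the $A$-torsor over $F$ given by the $p$-th roots of the $t_i$, and a connected unramified covering $\tilde\Sigma\to\Sigma$ with the group $\langle\sigma\rangle$. Their product induces a $G$-bundle $E$ on $\Sigma_F$.

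The fibre of $E$ at a complex point of $\Sigma$ is induced from a torsor under a split torus, so it is trivial. We can therefore trivialize $E$ at $P$. We can also modify it by $z^h$ at another point, so as to obtain any topological type without changing its generic fibre. Thus we get a point of $\cB$ over $F$.

Let $F'/F$ be a finite extension over which $E$ is split. We claim that the absolute Galois group of $F'$ does not map onto $A$. Suppose that it does. Then the torsor is a field extension $F''/F'$ with the group $A$, and the rational section is an $A\times\langle\sigma\rangle$-equivariant point of $Y$ over $F''(\tilde\Sigma)$. The natural valuation of $F$ extends uniquely to $F''$. Its Gauss extension to $F''(\tilde\Sigma)$ is invariant and has the residue field $\C(\tilde\Sigma)$, on which $A$ acts trivially. Specializing the point, we obtain a $\sigma$-equivariant map $\tilde\Sigma\to Y^A$.

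Since $\tilde\Sigma$ is connected, $\sigma$ preserves a connected component of $Y^A$. Each such component is a flag variety of the identity component of the centralizer of $A$. By the holomorphic Lefschetz formula, $\sigma$ has a fixed point on it. Thus $A\times\langle\sigma\rangle$ lies in a Borel subgroup, and hence in a torus. This contradiction proves the claim.

It follows that $p$ divides $[F':F]$. Now apply Lemma~\ref{L:spec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:deg}, $2^\circ$]
Let $\Sigma_0$ be a line containing $P$, with $g$ elliptic curves attached to it. Let $F$ be the field of iterated Laurent series in $g$ groups of $l$ variables. On the $i$-th elliptic curve take the bundle of the preceding proof, constructed from the $i$-th group of variables. Glue these bundles to the trivial bundle on the line.

Suppose that the bundles on all the elliptic curves are split over a finite extension $F'/F$. The claim above, whose proof is valid in genus one, shows that the image of the Galois group of $F'$ in $A^g$ projects to a proper subgroup of each factor. Hence $p^g$ divides $[F':F]$.

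Choose a smoothing of $(\Sigma_0,P)$ over $\C[[s]]$ whose generic fibre maps to the generic point of the moduli space over $\Q$. Deformations of bundles on a curve are unobstructed, so our bundle extends over $F[[s]]$, together with its trivialization at $P$. Put
\[
  \kappa=\bigcup_m\C((s^{1/m})),\qquad F_\infty=\bigcup_mF((s^{1/m})).
\]
We obtain a smooth curve over the algebraically closed field $\kappa$, and a bundle on it defined over $F_\infty$. Its topological type can be adjusted by a modification along a section of the smoothing which passes through the line.

Every finite extension of $F_\infty$ has the form $F'_\infty$, with $F'/F$ of the same degree. If the bundle is split over $F'_\infty$, the rational section specializes to each elliptic curve over $F'$. So the degree of the extension is divisible by $p^g$. Lemma~\ref{L:spec}, with $\kappa$ in place of $\C$, proves the assertion for the curve over $\kappa$. Finally, every very general pointed complex curve is obtained from this one by an isomorphism $\kappa\cong\C$.
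\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:deg}, $3^\circ$]
All simple groups other than $SL(m)$ and $Sp(2l)$ have torsion primes. For these two series every $G$-bundle is Zariski locally trivial. Let $S$ be a small dense open part of $\cB$. Then the universal bundle is trivial near $P\times S$, and the trivialization can be chosen to extend the given one on $P\times S$.
\end{proof}

\section{Examples}\label{S:ex}

The first two examples show that neither hypothesis of Theorem~\ref{T:inv}, $2^\circ$ can be dropped. By \eqref{E:seq}, the map $\tau$ is dominant if and only if the map $\rho$ of \eqref{E:rho} is surjective for general data.

\subsection{Type $A$}
Let $G=PGL(m)$. Consider a fixed point $\ga$ with the grading given by a simple root. A matrix divisor is then a subspace of $\C^m$, and a differential $\varphi\in\g\otimes H^0(K)$ annihilates $\cM_\ga$ if and only if $\varphi(\ga)$ preserves this subspace.

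Let $m=2l\ge4g+4$. Take $gm-1$ fixed points carrying lines, and one fixed point carrying an $l$-dimensional subspace $V$. Then
\[
  d-gN=l^2-(g+1)(m-1)>0 .
\]
There is a nonzero $\beta\in(\C^m)^*\otimes H^0(K)$ which kills each of the $gm-1$ lines at the corresponding point. For $0\ne v\in V$, the traceless part of $v\otimes\beta$ annihilates the image of $\rho$. So $\tau$ is not dominant. This shows that $g_0$ must grow with $G$.

\subsection{Types $B$, $C$, $D$}\label{SS:BCD}
For a dominant $h$, equation \eqref{E:quad} takes the following form, where $h=(x_1,\dots,x_l)$ in the standard coordinates:
\[
\begin{array}{ll}
 A_{m-1}:& \sum_j j(m-j)\,\alpha_j(h)=m,\\[2pt]
 B_l,\ D_l:& \sum_j 2(l-j)\,x_j=2l-2,\\[2pt]
 C_l:& \sum_j2x_j=2 .
\end{array}
\]
For $G_2,F_4,E_6,E_7,E_8$ the left hand side of \eqref{E:quad} is at least $4,10,16,27,58$, while the right hand side is $3,6,12,18,30$. Taking account of triality and of the isomorphisms in small rank, we find that the only solutions are $h=(1,0,\dots,0)$ in $\so(m)$ and in $\spn(2l)$. These are the gradings which give the Tyurin parameters of \cite{KS}; see \cite{Sh1}.

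Identify $\so(2l)$, $l\ge3$, with $\Lambda^2\C^{2l}$, and $\spn(2l)$ with $S^2\C^{2l}$. For free points with these gradings, formula \eqref{E:mu} gives $\cM=\Lambda^2\cV$ and $\cM=S^2\cV$ respectively. Here $\cV$ is obtained from $\cO^{2l}$ by allowing a simple pole along one isotropic line at each $\ga_i$. With $n=lg$ points we have $d=gN$, as observed in \cite{Sh3}.

On $\PP^1$, let the lines run cyclically through a basis of isotropic vectors. If $g$ is even, we get $\cV=\cO(g/2)^{2l}$ and $\cM=\cO(g)^N$. By Lemma~\ref{L:red}, these parameters give a Tyurin chart on every Riemann surface of even genus.

If $g$ is odd, the same choice shows that the general $\cV$ is
\[
  \cO\bigl(\tfrac{g-1}2\bigr)^l\oplus\cO\bigl(\tfrac{g+1}2\bigr)^l .
\]
So $\cM$ has a summand $\cO(g-1)$, and $\rho_0$ is not surjective. On a hyperelliptic curve $y^2=f(x)$ the holomorphic differentials are spanned by $x^jdx/y$, $0\le j<g$. Therefore, for general points, $\rho$ has the same rank as $\rho_0$. Thus on a hyperelliptic surface of odd genus these data do not produce the general bundle, although they have exactly the right number of parameters.

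\subsection{The exceptional types}
There are no quadratic pairs here. The table gives the number $d(h)+1$ of parameters at a free point for two gradings of each algebra. They are given by simple roots, numbered as in Bourbaki, and are defined for the simply connected group.
\[
\begin{array}{c|c|c|c}
 \g & N & \text{simple roots} & d(h)+1\\ \hline
 G_2 & 14 & \alpha_2,\ \alpha_1 & 7,\ 11\\
 F_4 & 52 & \alpha_1,\ \alpha_4 & 17,\ 23\\
 E_6 & 78 & \alpha_2,\ \alpha_4 & 23,\ 43\\
 E_7 & 133 & \alpha_1,\ \alpha_6 & 35,\ 53\\
 E_8 & 248 & \alpha_8,\ \alpha_1 & 59,\ 93
\end{array}
\]
The two numbers in each row are coprime, so these gradings give Tyurin charts in every sufficiently large genus. For $G_2$ one can take $2g$ points with the grading of depth two described in \cite{Sh1}.

For $E_8$ and $g\ge g_0$, take any nonnegative solution of $59a+93b=248g$. The general $E_8$-bundle on $\Sigma$ is then given, up to the action of $G$, by finitely many matrix divisors with $a$ points of the first kind and $b$ points of the second. Their number is positive and divisible by $30$. On a very general Riemann surface it is divisible by $30^g$.

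\end{document}
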